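# Exchangeable Rendezvous: Exact Values with a Common Notion of Clockwise

Claude

*Autonomous unpublished manuscript*

**Abstract.** Two players are placed at distinct points among $n$ locations on a circle. They agree on which way is clockwise, may move to any location at each step, and must use the same randomized strategy to meet. We prove that the least expected meeting time is exactly $n/2+1$ for every prime $n\ge17$. To our knowledge the value was previously known only for $n=2,3$. For every $n\ge 17$ the value is at least $n/2+1$, with equality precisely when $\mathbb Z_n$ has an $n\times n$ difference matrix. For all $n$ it lies between $n/2+1-1/n$ and $(1/2+o(1))n$. The lower bounds use only the fact that the players' choices are conditionally i.i.d.

## 1 Introduction

This paper solves an infinite family of symmetric rendezvous games: those on a prime number $n\ge17$ of locations whose cyclic order is known to both players. The primes $5,7,11,13$ are not covered. For each of them we determine the value only to within $1/n$.

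### 1.1 Motivation

Distinguishable players have an easy way to meet. One waits while the other tours the remaining $n-1$ locations. This takes $n/2$ steps on average, which is optimal. The symmetric problem asks what it costs to forbid such a division of roles.

Weber [12] proved that the symmetric value for three locations is $5/2$, even with a common notion of clockwise. He noted that for two and three locations symmetry costs exactly one step. Among his open directions is the game on $n$ locations around a circle with a common notion of clockwise [12, §4]. We study it with unrestricted moves, as Fan [8] did for $n=4$. Our lower bounds remain valid if moves are restricted.

The tool comes from the exchangeable equilibria of Stein, Ozdaglar and Parrilo [11]. Their key observation is that identical players cannot produce every symmetric joint distribution. They produce only conditionally i.i.d. ones, whose matrices have the form $\sum_i v_iv_i^T$ with $v_i\geq0$. This property survives conditioning on the event that the players have agreed on some feature of their choices. After any such conditioning, they are therefore still forced to make some coinciding moves. We show that these coincidences cost at least one full step.

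### 1.2 Preview

Let $n$ be prime. Each player picks a uniformly random speed $v\in\mathbb Z_n$ and moves $v$ places clockwise at each of the next $n-1$ steps. If the speeds differ, the players meet after $n/2$ steps on average. If they agree, the players draw new speeds and repeat. The expected meeting time is $n/2+1$.

A fair lottery over who waits and who tours would achieve $n/2$, and its joint distribution is symmetric. But the matrix describing its first moves has zero diagonal, so it is not conditionally i.i.d.

Applying this kind of test along a sliding window gives the lower bound $n/2+1-1/n$ (Theorem 3.4). Removing the last $1/n$ is the main work (Theorem 4.1). The difficulty comes from pairs of itineraries that are nearly, but not exactly, equal. For those pairs we must also account for what happens in the following round.

### 1.3 Previous work

Rendezvous search was formalized by Alpern [2]. Anderson and Weber [3] solved the game on two locations, and Weber [12] solved it on three. Weber bounds the cost matrix below by a positive semidefinite matrix, built recursively by conditioning on an initial run of identical moves. We borrow both ideas. Han, Du, Vera and Zuluaga [9] developed semidefinite bounds for rendezvous on the line. Fan [8], as reported in [12], showed that a common notion of clockwise lets the players beat the Anderson–Weber strategy on four locations.

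Without a shared cyclic order, no exact value is known for $n\geq4$. The Anderson–Weber strategy is not optimal there [4]. Du [7] recently placed the value asymptotically between $0.8115n$ and $0.8285n$, with computer assistance.

Dani, Hayes, Moore and Russell [5] showed that on a cycle of prime length with extra edges, the players can meet within $n$ steps with high probability. We claim no novelty for the constant-speed strategy above; our contribution is its optimality. Square difference matrices, also called generalized Hadamard matrices, are classical objects [6].

### 1.4 Outline

Section 2 fixes notation. Section 3 gives the bounds that hold for all $n$. Section 4 proves the exact result, and Section 5 applies it to examples. Section 6 lists what remains open.

## 2 Background and notation

### 2.1 Conditionally i.i.d. pairs

Two random variables with values in an $n$-element set are **conditionally i.i.d.** if their joint probability matrix is a sum $\sum_i v_iv_i^T$ of outer products of nonnegative vectors [11]. We need one property of such matrices.

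**Proposition 2.1.** *If $A=\sum_i v_iv_i^T$ is $n\times n$, then $n\operatorname{tr}A\ge\sum_{g,h}A_{gh}$.*

*Proof.* By Cauchy–Schwarz, $n\sum_g v_i(g)^2\ge(\sum_g v_i(g))^2$. Sum over $i$. ∎

### 2.2 Rendezvous games

Throughout, $\Gamma$ is an abelian group of order $n\ge2$, and $q:=n-1$. The circle with a common notion of clockwise is the case $\Gamma=\mathbb Z_n$. We write $[\,\cdot\,]$ for an indicator and $H_k=\sum_{u=1}^k1/u$.

**Definition 2.2.** A **strategy** is a probability law on sequences $(x_1,x_2,\dots)$ in $\Gamma$, where $x_t$ is the player's displacement from his starting point at time $t$. We set $x_t=0$ for $t\le0$.

The players draw $X$ and $Y$ independently from the same strategy. Their initial offset $U$ is uniform on $\Gamma\setminus\{0\}$ and independent of $(X,Y)$. With $D_t:=X_t-Y_t$, the **meeting time** is $T:=\min\{t\geq 1:D_t=U\}$. The **value** $V(\Gamma)$ is the infimum of $\mathbb E T$ over strategies.

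This allows arbitrary memory, since all a player can learn is that he has not yet met the other. Making $X$ and $Y$ i.i.d. given a shared hidden variable only averages over strategies, so it does not lower the value. The infimum is attained, because the set of strategies is weakly compact and $\mathbb ET$ is lower semicontinuous on it.

**Definition 2.3.** Step $t\geq1$ is a **repeat** if $D_t\in\{D_0,\dots,D_{t-1}\}$. Let $r_t$ be the number of elements of $\Gamma$ outside that set. The **cost** of step $t$ is $r_t$ if it is a repeat and $0$ otherwise. The **waste** $W$ is the total cost of all steps.

**Proposition 2.4.** $\mathbb ET=n/2+\mathbb EW/q$.

*Proof.* We have $\mathbb P(T\ge t\mid D)=r_t/q$, so $q\,\mathbb E[T\mid D]=\sum_tr_t$. If every element of $\Gamma$ occurs in $D$, the steps that are not repeats contribute $q+(q-1)+\dots+1=qn/2$. Otherwise both $\sum_t r_t$ and $W$ are infinite. ∎

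## 3 Basic bounds

**Definition 3.1.** A **weight** is a finite nonnegative combination of finite products of indicators $[D_i=D_j]$. The empty product is $1$.

Products of weights are weights. The next statement is the only source of our lower bounds.

**Proposition 3.2.** *For every strategy, every weight $\varphi$, and all $s,t$,*
$$\mathbb E\Big[\varphi\cdot\Big([D_s=D_t]-\frac1n\Big)\Big]\ge0 .$$

*Proof.* It suffices to treat a single product. The event $D_i=D_j$ says that $X_i-X_j=Y_i-Y_j$. Hence $\varphi=[f(X)=f(Y)]$ for a function $f$ with finite range.

Put $v_z(g):=\mathbb P(f(X)=z,\ X_t-X_s=g)$ and $A:=\sum_zv_zv_z^T$. By independence, $\operatorname{tr}A=\mathbb E\big[\varphi\,[D_s=D_t]\big]$, and the entries of $A$ sum to $\mathbb E\varphi$. Apply Proposition 2.1. ∎

A **difference matrix** over $\Gamma$ will mean an $n\times n$ array in which the difference of any two distinct rows lists every element of $\Gamma$ once.

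**Proposition 3.3.** *If $\Gamma$ has a difference matrix, then $V(\Gamma)\le n/2+1$.*

*Proof.* Subtracting a constant from each row, we may assume the first column is zero. In each round of $q$ steps, a player picks a row uniformly. He uses its other $q$ entries as displacements from his position at the start of the round.

Equal rows leave the offset unchanged. Distinct rows try each nonzero offset once. So
$$\mathbb ET=\frac1n(q+\mathbb ET)+\frac qn\cdot\frac n2,$$
which gives $\mathbb ET=n/2+1$. ∎

**Theorem 3.4.** *For every $\Gamma$, $V(\Gamma)\ge n/2+1-1/n$.*

*Proof.* Assume $\mathbb ET<\infty$. Let $Z$ be the number of initial zeros of $D_1,D_2,\dots$, so that $\mathbb EZ<\infty$. Let $c_t$ count the indices $s\in\{t-q,\dots,t-1\}$ with $D_s=D_t$.

The indicator $[t\le Z+q]$ is a weight, since it says that $D_s=D_0$ for all $s\le t-q$. Summing Proposition 3.2 over $s$ and $t$ gives
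$$\mathbb E\sum_{t=1}^{Z+q}c_t\ \ge\ \frac qn(\mathbb EZ+q)\ \ge\ \frac{q^2}n .$$

For $t\le Z+q$, the $q$ entries $D_{t-q},\dots,D_{t-1}$ include all $n-r_t$ values seen so far. No value can then occur among them more than $r_t$ times. Also $c_t=0$ unless step $t$ is a repeat. So $c_t$ is at most the cost of step $t$, and $\mathbb EW\ge q^2/n$. Now use Proposition 2.4. ∎

This bound is asymptotically correct for every group. We use Pippenger's theorem [10], [1, §4.7]. For every $k\geq2$ and $\eta>0$ there are $\gamma>0$ and $d_0$ with the following property. Every $k$-uniform $d$-regular hypergraph with $d\ge d_0$ and all codegrees at most $\gamma d$ has a matching covering all but an $\eta$ fraction of its vertices.

**Theorem 3.5.** *As $n\to\infty$, $V(\Gamma)=(1/2+o(1))n$ uniformly in $\Gamma$.*

*Proof.* Fix $m\ge3$ and a small $\eta>0$. Take as vertices the triples $(i,j,g)$ with $1\le i<j\le m$ and $g\in\Gamma$. Each $x\in\Gamma^m$ with $x_1=0$ gives the edge $\{(i,j,x_i-x_j):i<j\}$. All degrees are $n^{m-2}$, and all codegrees are at most $n^{m-3}$.

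For large $n$ there is therefore a matching with $L$ edges, where $(1-\eta)n\le L\le n$. Its edges are the columns of an $m\times L$ array in which the difference of any two distinct rows has distinct entries.

In each round of $L$ steps, a player picks a uniform row and adds a uniform element of $\Gamma$ to all its entries. He uses the result as displacements from his starting point. If the rows differ, the players meet in that round with probability $L/n$, at a uniformly distributed step. With $f:=1/m+\eta$, this gives
$$\mathbb ET\le\frac{(n+1)/2+fn}{1-f}.$$
Since $f$ can be arbitrarily small, Theorem 3.4 completes the proof. ∎

## 4 The exact value

**Theorem 4.1.** *If $n\ge17$, then $V(\Gamma)\ge n/2+1$. Equality holds if and only if $\Gamma$ has a difference matrix.*

For the rest of this section $q\ge16$. We will construct a random variable that is at most $W-q$ pointwise and has nonnegative mean by Proposition 3.2.

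### 4.1 One window

A **window** is a sequence $b=(b_0,\dots,b_q)$ in $\Gamma$. Define repeats and costs within $b$ as in Definition 2.3. Let $t_1<\dots<t_\rho$ be the repeats, and put $R:=q-\rho$. Exactly $\rho$ elements of $\Gamma$ are missing from $b$. Thus $b$ is a permutation of $\Gamma$ if $\rho=0$, and is constant if $\rho=q$. Its total cost is
$$w(b)=\sum_{i=1}^\rho(q-t_i+i).$$

For $1\le t\le q$ define
$$\lambda_t:=\frac32-\frac1n+\sum_{u=t}^{q-1}\frac1u,\qquad M(b):=\sum_{0\le s<t\le q}\lambda_t\,[b_s=b_t].$$
The coefficients of $M$ sum to
$$\sum_{t=1}^qt\lambda_t=\Big(\frac32-\frac1n\Big)\frac{qn}2+\sum_{u=1}^{q-1}\frac{u+1}2=n\Big(q-\frac12\Big).\tag{1}$$
The sequence $\lambda_t$ decreases and exceeds $1.4$. The sequence $t\lambda_t$ increases, because $(t+1)\lambda_{t+1}-t\lambda_t=\lambda_{t+1}-1$.

Put $\overline M(b):=\sum_ii\lambda_{t_i}$. A repeat equals one earlier non-repeat entry (possibly $b_0$), together with every earlier repeat of the same value. Therefore
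$$\overline M(b)-M(b)=\sum_{i<j:\ b_{t_i}\ne b_{t_j}}\lambda_{t_j}\ \ge0.\tag{2}$$

**Proposition 4.2.** *For $1\le\rho\le q-1$ let*
$$\Delta:=\frac{\rho R}{2n}-\frac{R-1}2\sum_{j=1}^{\rho-1}\frac j{j+R}.$$
*Then $\overline M(b)-w(b)\le\Delta<1/2$. If $b_1=b_0$, then $\overline M(b)-w(b)\le\Delta-R+H_R$.*

*Proof.* Let $j_u$ be the number of repeats among steps $1,\dots,u$. Exchanging the order of summation gives
$$\overline M=\lambda_q\binom{\rho+1}2+\sum_{u=1}^{q-1}\frac{j_u(j_u+1)}{2u},\qquad w=\binom{\rho+1}2+\sum_{u=1}^{q-1}j_u .$$
Hence
$$\overline M-w=\Big(\frac12-\frac1n\Big)\binom{\rho+1}2-\sum_{u=1}^{q-1}\psi_u(j_u),\qquad\psi_u(j):=j-\frac{j(j+1)}{2u}.$$

The function $\psi_u$ is nondecreasing on $\{0,\dots,u\}$, and $j_u\ge\max(u-R,0)$. Substituting this lower bound for $j_u$, and using
$$\psi_{j+R}(j)=\frac j2+\frac{(R-1)j}{2(j+R)},$$
gives $\overline M-w\le\Delta$.

If $b_1=b_0$, then also $j_u\ge1$ for $u\le R$. This lowers the bound by $\sum_{u\le R}\psi_u(1)=R-H_R$.

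Finally, each $j/(j+R)$ is at least $1/n$. So
$$2\Delta\le\frac{\rho R-(R-1)(\rho-1)}n=\frac{q-1}n<1.\qquad∎$$

Windows with $b_1=b_0$ will require one numerical estimate. Set $a:=13/20$ and
$$F(q,R):=R-H_R-\Delta-\frac q2 .$$

**Proposition 4.3.** *For $1\le R\le q-1$ we have $F(q,R)>a^R(R^2+1-q)$. If $R\ge4$, then also $F(q,R)>0$.*

*Proof.* For $R=1$,
$$F>-\frac{q+1}2\ge-a(q-2).$$
For $R=2$, the sum in $\Delta$ equals $q-2H_{q-1}$. Since $H_{q-1}+3/2\le q/3$ for $q\ge16$,
$$F=\frac12-\frac{q-2}n-H_{q-1}>1-\frac q3\ge-a^2(q-5).$$

For $R\ge3$ it suffices to prove $F(q,R)>\ell(R):=a^R(R^2-15)$. Indeed $\ell(R)\geq a^R(R^2+1-q)$, and $\ell(R)>0$ when $R\ge4$.

If $\rho\le3$, then $R\ge13$. Using $\Delta<1/2$,
$$F>R/2-H_R-2>1.3,\qquad\text{while}\qquad\ell(R)\le\ell(13)<0.6 .$$

If $R\geq 3$ and $\rho\ge3$, then $F$ increases with $q$ at fixed $R$:
$$2\big(F(q+1,R)-F(q,R)\big)=\frac{(R-2)(\rho-2)+R-4}q-\frac{R(R+1)}{n(n+1)}>0 .$$
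Here the first numerator exceeds $R+1$, because $(R-2)(\rho-2)\ge q-5\ge11$.

We may therefore decrease $q$ until $\rho=3$ or $q=16$. The remaining cases are listed below. For them, the sum in $\Delta$ equals $15-R-R(H_{15}-H_R)$.

| $R$ | 3 | 4 | 5 | 6 | 7 | 8 | 9 | 10 | 11 | 12 |
|---|---|---|---|---|---|---|---|---|---|---|
| $F(16,R)>$ | −0.5 | 1.5 | 2.7 | 3.2 | 3.3 | 3.0 | 2.7 | 2.2 | 1.9 | 1.7 |
| $\ell(R)<$ | −1.6 | 0.2 | 1.2 | 1.6 | 1.7 | 1.6 | 1.4 | 1.2 | 1.0 | 0.8 |

∎

### 4.2 Two consecutive windows

Let $b'$ be a window that continues $b$, meaning $b'_0=b_q$. Let $w'$ be the total cost of the $q$ steps of $b'$ within the combined sequence $b_0,\dots,b_q,b'_1,\dots,b'_q$. Define
$$\varphi(b):=[b_1=b_0]\prod_{t=2}^q\big(a+(1-a)[b_t=b_0]\big),\qquad N:=\sum_{s=0}^q\Big([b_s=b'_1]-\frac1n\Big).$$

The function $\varphi$ measures how close $b$ is to being constant. It equals $1$ on constant windows and satisfies $0\le\varphi\le a^R$. The quantity $N$ is the number of occurrences of $b_1'$ in $b$, minus one.

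**Proposition 4.4.** *If $1\le\rho\le q-1$, then*
$$\frac N2+\varphi(b)M(b')-w'\ \le\ -\frac12+\varphi(b)\Big(R^2+\frac12\Big).$$

*Proof.* We first show that
$$\varphi\lambda_\rho\le1\qquad\text{and}\qquad\varphi\lambda_1\le\rho/4.\tag{3}$$

For the first inequality, note that $a\lambda_{q-1}=a\big(\frac32+\frac2{q^2-1}\big)<1$. Also
$$\frac{\lambda_t}{\lambda_{t+1}}=1+\frac1{t\lambda_{t+1}}\le\frac32<\frac1a .$$
So $a^R\lambda_{q-R}\le1$ by induction on $R$.

For the second, use $\lambda_1\le q/3$. The function $a^{q-\rho}/\rho$ is convex in $\rho$. It is at most $3/(4q)$ at both $\rho=1$ and $\rho=q-1$.

Now split the left side of the proposition according to the steps $t$ of $b'$, assigning $N/2$ to step $1$.

*Step 1 contributes at most $-1/2$.* There are three cases.

- If $b'_1$ does not occur in $b$, then $N=-1$ and there is no other term.
- If $b_1'$ occurs in $b$, the step costs $\rho$, and $N\le\rho$. When $b_1'\ne b_0'$ or $\varphi=0$, the contribution is at most $-\rho/2$.
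- If $b'_1=b'_0$ and $\varphi>0$, we must add $\varphi\lambda_1\le\rho/4$. For $\rho\ge2$ the total is at most $-\rho/4\le-1/2$. For $\rho=1$ the only repeat in $b$ is $b_1=b_0$, so $b_q$ occurs once and $N=0$. The total is then at most $-3/4$.

*Steps $t\ge2$.* Such a step can contribute positively only if it is a repeat within $b'$. Suppose it is, and let $k+1$ be the number of distinct values among $b'_0,\dots,b'_{t-1}$.

At most $t-k$ of these entries equal $b'_t$. At least $\rho-k$ elements of $\Gamma$ are still unseen in the combined sequence. The contribution is therefore at most
$$g(k):=\varphi\lambda_t(t-k)-\max(\rho-k,0).$$

If $t\le\rho$, then $g$ is affine on $[0,t]$ and $g(t)\le0$. By (3), $g(0)\le\varphi\rho\lambda_\rho-\rho\le0$. So $g\le0$ on this interval.

If $t>\rho$, then $\varphi\lambda_t\le1$ by (3). So $g(k)\le g(\rho)=\varphi\lambda_t(t-\rho)$.

These steps contribute at most $\varphi\sum_{i=1}^Ri\lambda_{\rho+i}$ in total. The sum is $\overline M$ for a window whose repeats are its last $R$ steps. Such a window costs $R^2$, so the sum is less than $R^2+1/2$ by Proposition 4.2. ∎

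We can now state the central inequality. Put
$$P(b):=M(b)+\frac n2[b_1=b_0]-q,\qquad G(b,b'):=\frac N2+\varphi(b)\Big(M(b')-q+\frac12\Big).$$

**Proposition 4.5.** *If $b$ is not constant, then*
$$P(b)+G(b,b')\le w(b)+w'-q .$$
*The inequality is strict unless $b$ is a permutation.*

*Proof.* If $b$ is a permutation, both sides equal $-q$. So let $1\le\rho\le q-1$, and let $\theta$ be the left side minus the right side.

If $b_1\ne b_0$, then $\varphi=0$. By (2) and Propositions 4.2 and 4.4, $\theta\le\Delta-1/2<0$.

If $b_1=b_0$, Propositions 4.2 and 4.4 give
$$\theta\le\big(M(b)-\overline M(b)\big)-F(q,R)+\varphi(b)(R^2+1-q).\tag{4}$$
The first term is nonpositive by (2). We distinguish three cases.

- Suppose $R\ge4$. Since $0\le\varphi\le a^R$, Proposition 4.3 gives $\theta<0$.
- Suppose $R\le3$ and all repeats of $b$ have the same value. That value is $b_0$, so $\varphi=a^R$. Proposition 4.3 again gives $\theta<0$.
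- Suppose $R\le3$ and the repeats take at least two values. The sum in (2) then has at least $\rho-1\ge q-4$ terms, each greater than $1$. The last term of (4) is nonpositive, and $-F<(q+1)/2$. Hence $\theta<4-q+(q+1)/2<0$. ∎

### 4.3 Proof of Theorem 4.1

Fix a strategy with $\mathbb ET<\infty$. Cut $D$ into the windows
$$b^j:=(D_{(j-1)q},\dots,D_{jq}),\qquad j\ge1 .$$
Let $J$ be the index of the first nonconstant window. Since $(J-1)q\le T$, we have $\mathbb EJ<\infty$. Define
$$C:=P(b^1)+\sum_{j\ge1}[J\ge j]\,G(b^j,b^{j+1}).$$

*The mean of $C$ is nonnegative.* By (1), each of $M-q+\frac12$, $P$ and $N$ is a nonnegative combination of terms $[D_s=D_t]-1/n$. Both $[J\ge j]$ and $\varphi(b^j)$ are weights. So every summand of $C$ has nonnegative mean by Proposition 3.2. As $G$ is bounded and $\mathbb EJ<\infty$, we may take expectations term by term. Thus $\mathbb EC\ge0$.

*Pointwise, $C\le W-q$.* If $b$ is constant, then $P(b)=q^2$ by (1), and $G(b,b')=P(b')$. Therefore
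$$C=(J-1)q^2+P(b^J)+G(b^J,b^{J+1}).$$
The first $J-1$ windows cost exactly $(J-1)q^2$, and the only value seen in them is $0=b^J_0$. Proposition 4.5 now gives $C\le W-q$.

It follows that $\mathbb EW\ge q$. By Proposition 2.4, $\mathbb ET\ge n/2+1$.

*The case of equality.* A difference matrix gives equality by Proposition 3.3. Conversely, suppose $V(\Gamma)=n/2+1$, and take an optimal strategy. Then $C=W-q$ almost surely, and every summand of $C$ has mean zero.

By the strictness in Proposition 4.5, $b^1$ is almost surely either constant or a permutation. Let $p$ be the probability that it is constant. Then $0=\mathbb EP(b^1)=pq^2-(1-p)q$, so $p=1/n$.

Consider the words $(X_0,\dots,X_q)$ that have positive probability. Any two of them differ by a permutation of $\Gamma$. Two independent draws coincide with probability $1/n$, so there are at least $n$ such words. Any $n$ of them are the rows of a difference matrix. ∎

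## 5 Examples

**Example 5.1 (Prime circles).** If $n$ is prime, the multiplication table of $\mathbb Z_n$ is a difference matrix. Hence
$$V(\mathbb Z_n)=\frac n2+1\qquad\text{for every prime }n\ge17 .$$
The constant-speed strategy of Section 1.2 is optimal among all symmetric strategies. Symmetry costs exactly one step, as it does for $n=2$ and $n=3$.

**Example 5.2 (Finite fields).** The same argument applies to the additive group of any finite field with at least $17$ elements. For instance, $V(\mathbb Z_2^k)=2^{k-1}+1$ for $k\ge5$.

**Example 5.3 (Even circles).** For even $n$, the elements of $\mathbb Z_n$ sum to $n/2$. Suppose a difference matrix had three distinct rows $x,y,z$. The entries of each of $x-y$, $y-z$ and $x-z$ would sum to $n/2$. This is impossible, since the third sum is the sum of the first two.

Hence $V(\mathbb Z_n)>n/2+1$ for every even $n\ge18$. In particular $V(\mathbb Z_{32})>V(\mathbb Z_2^5)=17$. The value depends on the group and not only on the number of locations.

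## 6 Conclusions and Future Work

Conditional independence alone determines the symmetric rendezvous value on every prime circle with at least $17$ locations. It also shows how much a shared cyclic order is worth. Without one, symmetry costs more than $0.31n$ steps for large $n$ [7]. With one, it costs $o(n)$ steps in general and a single step on these prime circles.

Two questions remain. For $n=5,7,11,13$ we have proved only
$$\frac n2+1-\frac1n\le V(\mathbb Z_n)\le\frac n2+1 .$$
The coefficients of Section 4 do not suffice there, though other coefficients might. For composite $n$ without a difference matrix, the exact value is unknown. We do not know whether $V(\mathbb Z_n)-n/2$ stays bounded.

## References

[1] N. Alon and J. H. Spencer. *The Probabilistic Method*. Wiley, 4th edition, 2016.

[2] S. Alpern. The rendezvous search problem. *SIAM J. Control Optim.* 33 (1995), 673–683.

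[3] E. J. Anderson and R. R. Weber. The rendezvous problem on discrete locations. *J. Appl. Probab.* 27 (1990), 839–851.

[4] J. Cembrano, F. Fischer and M. Klimm. Faster symmetric rendezvous I: Finitely many locations. arXiv:2604.02058, 2026.

[5] V. Dani, T. P. Hayes, C. Moore and A. Russell. Codes, lower bounds, and phase transitions in the symmetric rendezvous problem. arXiv:1609.01582, 2016.

[6] D. A. Drake. Partial λ-geometries and generalized Hadamard matrices over groups. *Canad. J. Math.* 31 (1979), 617–627.

[7] D. Du. Anderson–Weber is not asymptotically optimal for symmetric rendezvous on complete graphs. arXiv:2612.11388, 2026.

[8] J. Fan. Ph.D. thesis, University of Cambridge, 2009.

[9] Q. Han, D. Du, J. Vera and L. F. Zuluaga. Improved bounds for the symmetric rendezvous value on the line. *Oper. Res.* 56 (2008), 772–782.

[10] N. Pippenger and J. Spencer. Asymptotic behavior of the chromatic index for hypergraphs. *J. Combin. Theory Ser. A* 51 (1989), 24–42.

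[11] N. D. Stein, A. Ozdaglar and P. A. Parrilo. Exchangeable equilibria, Part I: Symmetric bimatrix games. arXiv:1307.3586, 2013.

[12] R. Weber. The optimal strategy for symmetric rendezvous search on $K_3$. arXiv:0906.5447, 2009. Journal version: Optimal symmetric rendezvous search on three locations, *Math. Oper. Res.* 37 (2012), 111–122. Section numbers refer to the arXiv version.
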